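\documentclass[pra,nofootinbib,preprint]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\def\re{{\rm e}}
\def\ri{{\rm i}}
\def\rD{{\rm D}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Hopf-like boundary equilibrium bifurcations in any number of dimensions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a planar piecewise-smooth system, a stable steady state that reaches a switching manifold and becomes an unstable focus can emit a limit cycle. In more dimensions such boundary equilibrium bifurcations need not have a centre manifold, and they can create chaos. This paper establishes two basic Hopf-like bifurcations in every dimension: the focus/node bifurcation of continuous systems and the generic bifurcation of Filippov systems. The hypothesis is an open condition on eigenvalues, namely that the real eigenvalues on the two sides of the bifurcation interlace. No separation of time-scales is assumed. We prove that the bifurcation is supercritical and creates exactly one limit cycle that turns once about the equilibrium. For Filippov systems this cycle is stable whenever the sliding eigenvalues differ by a factor of at most $3+2\sqrt2$, and in every dimension $n\ge3$ this constant is best possible. The proofs use a global Poincar\'e map and a Lorentzian inner product for which both linear pieces are self-adjoint. The results are illustrated with a neuron model and a diode circuit, each with arbitrarily many recovery variables.
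\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many oscillations begin at a threshold. A neuron starts to fire once its resting voltage is pushed past a critical level, and a clamped circuit starts to ring once its diode ceases to conduct. In a piecewise-smooth model this happens at a boundary equilibrium bifurcation (BEB), where an equilibrium meets a switching manifold \cite{DiBu08}. If the equilibrium loses stability and emits a limit cycle, the event is called a Hopf-like bifurcation (HLB).

In two dimensions these bifurcations are well understood. Simpson \cite{Si19} catalogued twenty of them, and we use his numbering. For continuous systems the limit cycle is unique. This was conjectured by Lum and Chua \cite{LuCh91} and proved by Freire {\em et al.}~\cite{FrPo98}, see also \cite{CaFe19}. Generic BEBs of planar Filippov systems are treated in \cite{KuRi03}. For discontinuous planar piecewise-linear systems, a recent preprint gives the sharp bound of three crossing limit cycles \cite{XuYu26}.

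The main question left open in \cite{Si19} is what survives in higher dimensions. The smooth Hopf theorem extends to $\mathbb{R}^n$ through a centre manifold, but a BEB has no spectral gap from which to build one. Already in three dimensions two stable linear systems can be joined into an unstable one \cite{CaFr06}, and a BEB can create chaos \cite{Si16,Gl18}. The stability of three-dimensional boundary equilibria is itself a subject of current work \cite{Si26a}. Limit cycles have been obtained near degenerate cases, such as a centre in one piece \cite{CaFr05,Si26b}, and from closing equations that are solved numerically \cite{TaCh23}. Global uniqueness theorems exist for certain feedback loops built from step functions \cite{Ha77,GlPa78,FaGo06}, but these do not describe generic BEBs. We know of no earlier theorem that gives the existence and uniqueness of a limit cycle, for generic BEBs in $\mathbb{R}^n$, from explicit inequalities on eigenvalues.

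This paper provides such theorems for HLBs 2 and 3, see Table~\ref{tb:main}. The additional eigenvalues may be fast or slow, and the focus may be weakly or strongly unstable. The conclusions concern the {\em principal} cycle, which turns once about the equilibrium. Some restriction of this kind is needed, because we also show that other periodic orbits can be created at the same bifurcation.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
HLB & system & state for $\mu<0$ & principal cycles for $\mu>0$ & stability \\
\hline
2 & continuous & stable node & exactly one & if $a_1/a_{n-1}$ is near $1$ \\
3 & Filippov & stable pseudo-node & exactly one & if $a_1/a_{n-1}\le3+2\sqrt2$ \\
\hline
\end{tabular}
\caption{Summary of the results in $\mathbb{R}^n$ under the interlacing condition \eqref{eq:interlace}. In both cases the amplitude is asymptotically proportional to $\mu$ and the period has a positive limit.}
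\label{tb:main}
\end{center}
\end{table}

Our method does not reduce the dimension. We construct a Poincar\'e map on a convex set whose fixed points are the principal cycles, and show that every fixed point has index $+1$. Both steps rest on an indefinite inner product for which the two linear pieces are self-adjoint. Such forms are classical in circuit and systems theory \cite{BrMo64,Wi72}. The use of Brouwer's theorem to find oscillations \cite{HaTy77}, and of the index to prove uniqueness \cite{Ke76}, are also classical. The new point is that interlacing makes the form Lorentzian, and this allows the index and the stability to be determined without solving for the orbit.

In \S\ref{sec:setting} we state the common hypotheses. Continuous systems are treated in \S\ref{sec:cont} and Filippov systems in \S\ref{sec:fil}, each with an example, and \S\ref{sec:conc} contains closing remarks. The proofs are given in Appendices \ref{app:normal}--\ref{app:nonlinear}.

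\section{Interlacing and principal cycles}
\label{sec:setting}

We consider
\begin{equation}
\dot x=\begin{cases}F_L(x;\mu),&x_1<0,\\ F_R(x;\mu),&x_1>0,\end{cases}
\label{eq:ode}
\end{equation}
where $x\in\mathbb{R}^n$, $n\ge2$, $\mu\in\mathbb{R}$, and $F_L$ and $F_R$ are $C^2$. We suppose that the left half-system has an equilibrium at the origin when $\mu=0$, with one unstable complex pair of eigenvalues. Writing $A_L=\rD F_L(0;0)$, we assume
\begin{equation}
F_L(0;0)=0,\qquad
{\rm eig}(A_L)=\{\lambda\pm\ri\omega,\,-\gamma_1,\ldots,-\gamma_{n-2}\},\qquad \lambda,\omega>0.
\label{eq:left}
\end{equation}
For small $\mu$ this equilibrium has $x_1=-\beta\mu+O(\mu^2)$, where
\begin{equation}
\beta=e_1^{\sf T}A_L^{-1}\,\frac{\partial F_L}{\partial\mu}(0;0).
\end{equation}
The transversality condition is $\beta\ne0$, and we take $\beta>0$.

On the other side of the bifurcation there will be a stable stationary solution with real eigenvalues, among them $-a_1,\ldots,-a_{n-1}$. Our main hypothesis is the {\em interlacing condition}
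\begin{equation}
a_1>\gamma_1>a_2>\gamma_2>\cdots>\gamma_{n-2}>a_{n-1}>0.
\label{eq:interlace}
\end{equation}
For $n=2$ it says only that $a_1>0$.

\begin{definition}
A periodic orbit of \eqref{eq:ode} is {\em principal} if it consists of one arc in $x_1<0$, of duration less than $\frac{3\pi}{\omega}$, and one arc in $x_1\ge0$.
\end{definition}

The value $\frac{3\pi}{\omega}$ is natural. We will see that an arc making $N$ turns about the equilibrium lasts between $\frac{(2N-1)\pi}{\omega}$ and $\frac{(2N+1)\pi}{\omega}$.

\section{Continuous systems --- HLB 2}
\label{sec:cont}

Here we suppose $F_L=F_R$ on $x_1=0$. Let $A_R=\rD F_R(0;0)$, and suppose the origin is a stable node of the right half-system:
\begin{equation}
{\rm eig}(A_R)=\{-a_0,-a_1,\ldots,-a_{n-1}\},\qquad a_0>a_1.
\label{eq:right}
\end{equation}

\begin{theorem}[HLB 2 in $\mathbb{R}^n$]
\label{th:cont}
Consider \eqref{eq:ode} with $F_L=F_R$ on $x_1=0$. Suppose \eqref{eq:left}, \eqref{eq:interlace} and \eqref{eq:right} hold and $\beta>0$. In a neighbourhood of $(x;\mu)=(0;0)$,
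\begin{enumerate}
\item the only stationary solution is a stable node in $x_1>0$ for $\mu<0$, and an unstable equilibrium in $x_1<0$ for $\mu>0$;
\item there is no periodic orbit for $\mu\le0$, and exactly one principal periodic orbit for $\mu>0$.
\end{enumerate}
The nontrivial Floquet multipliers of this orbit satisfy $\prod_j(1-\rho_j)>0$, so it is a limit cycle. Its diameter is asymptotically proportional to $\mu$. Its two arcs have durations $T_L+O(\mu)$ and $T_R+O(\mu)$, where $\frac\pi\omega<T_L<\frac{3\pi}\omega$ and $T_R>0$ depend only on the eigenvalues.
\end{theorem}

For $n=2$ the single nontrivial multiplier is positive, so the cycle is stable, as in \cite{FrPo98,Si19}. It is also stable when $a_1,\ldots,a_{n-1}$ are all close enough to one value $a<a_0$, with $a_0$, $\lambda$ and $\omega$ fixed. Indeed, in that limit the normal form of Appendix \ref{app:normal} splits into the planar system and $n-2$ decaying variables. The hyperbolic planar cycle persists, and by uniqueness it is the principal cycle.

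As an example, consider a neuron model of McKean type \cite{Mc70} with several recovery variables:
\begin{equation}
\dot v=\phi(v)-\sum_{j=1}^{n-1}r_j+I,\qquad
\dot r_j=b_jv-d_jr_j,\qquad
\phi(v)=\begin{cases}-\phi_Rv,&v\le0,\\ \phi_Lv,&v\ge0.\end{cases}
\end{equation}
All constants are positive and $d_1>\cdots>d_{n-1}$. We take $x_1=-v$ and $\mu=I$. The eigenvalues of $A_L$ are the zeros of $Z_L(s)=s-\phi_L+\sum_j\frac{b_j}{s+d_j}$, and those of $A_R$ are the zeros of $Z_L+\phi_L+\phi_R$.

Suppose $A_L$ has an unstable complex pair, and $\phi_R-d_1>2(\sum_jb_j)^{1/2}$. The latter inequality gives $A_R$ two eigenvalues to the left of $-d_1$. Between consecutive poles $Z_L$ falls from $+\infty$ to $-\infty$. Each such gap therefore contains one eigenvalue of $A_L$ and, to its right, one eigenvalue of $A_R$. Thus interlacing holds automatically, and $\beta=1/Z_L(0)>0$. A unique principal cycle is created at $I=0$, however many recovery variables there are.

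\section{Filippov systems --- HLB 3}
\label{sec:fil}

Now let $f=F_R(0;0)$ and suppose $f_1<0$. Near the origin, $x_1=0$ consists of a crossing region and an attracting sliding region, separated by a surface of folds. Sliding motion follows Filippov's convention \cite{Fi88}. Its linearisation is the restriction $A_S$ of $(I-fe_1^{\sf T}/f_1)A_L$ to $x_1=0$, and we suppose
\begin{equation}
{\rm eig}(A_S)=\{-a_1,\ldots,-a_{n-1}\}.
\label{eq:slide}
\end{equation}
A cycle with a sliding segment has the trivial multiplier $1$, a zero multiplier due to sliding, and $n-2$ further multipliers.

\begin{theorem}[HLB 3 in $\mathbb{R}^n$]
\label{th:fil}
Consider \eqref{eq:ode} with $f_1<0$. Suppose \eqref{eq:left}, \eqref{eq:interlace} and \eqref{eq:slide} hold and $\beta>0$. In a neighbourhood of $(x;\mu)=(0;0)$,
\begin{enumerate}
\item the only stationary solution is a stable pseudo-equilibrium for $\mu<0$, and an unstable equilibrium in $x_1<0$ for $\mu>0$;
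\item there is no periodic orbit for $\mu\le0$, and exactly one principal periodic orbit for $\mu>0$, which is a limit cycle with one sliding segment;
\item as $\mu\to0$ its $n-2$ further multipliers tend to real numbers less than $1$, at most one of which is negative;
\item it is asymptotically stable if $a_1\le(3+2\sqrt2)\,a_{n-1}$.
\end{enumerate}
Its diameter and the durations of its arcs scale as in Theorem \ref{th:cont}.
\end{theorem}

The condition in part 4 does not involve $\lambda$, $\omega$, the $\gamma_i$, or $n$. It cannot be improved.

\begin{theorem}
\label{th:sharp}
Let $n\ge3$ and $r>3+2\sqrt2$. There is a system satisfying the hypotheses of Theorem \ref{th:fil}, with $a_1=r\,a_{n-1}$, whose principal cycle has a multiplier less than $-1$ for all small $\mu>0$. This system also has a periodic orbit that is not principal and shrinks to the origin as $\mu\to0$.
\end{theorem}

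As an example, connect in parallel a unit capacitor, a current source $\mu$, a negative conductance $-k_0$, an ideal diode, and $n-1$ branches, each containing an inductor $L_j$ in series with a resistor $R_j$. Let $u$ be the voltage and $w$ the diode current. With $k_j=1/L_j$, $a_j=R_j/L_j$, and branch currents $k_jy_j$,
\begin{equation}
\dot u=\mu+k_0u-\sum_{j=1}^{n-1}k_jy_j+w,\qquad \dot y_j=u-a_jy_j,\qquad u,w\ge0,\quad uw=0.
\end{equation}
Suppose the $a_j$ are distinct and the circuit without the diode has an unstable complex pair. As in \S\ref{sec:cont}, there is one real eigenvalue between each two consecutive $-a_j$, so \eqref{eq:interlace} holds. This circuit is exactly the normal form used in the proofs. For every $\mu>0$ it has a unique principal oscillation, which is stable if the time constants $L_j/R_j$ differ by a factor of at most $3+2\sqrt2\approx5.83$.

\section{Discussion}
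\label{sec:conc}

We have shown that the planar descriptions of HLBs 2 and 3 extend to open sets of BEBs in every dimension. The direction of the bifurcation, the existence of the cycle, and its scaling laws carry over unchanged. Uniqueness carries over among principal cycles. Theorem \ref{th:sharp} shows that stability, and uniqueness among all periodic orbits, can fail. The cases with an unstable node and a stable focus follow by reversing time.

Several questions are not settled here. For continuous systems we have not found the full region of stability, and the multipliers need not be real. We do not know whether the principal cycle of Theorem \ref{th:fil} is the only periodic orbit when $a_1\le(3+2\sqrt2)a_{n-1}$. We have not treated the focus/focus bifurcation, HLB 1, for which the positivity used in Appendix \ref{app:map} is lost. Finally, interlacing is sufficient but is not necessary for a unique principal cycle, as one sees by adding a decoupled stable variable to a planar system. A common self-adjoint structure exists whenever the two linear pieces share no eigenvalue, and it may be useful for other signatures too.

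\appendix

\section{Normal forms}
\label{app:normal}

Throughout the appendices, (C) denotes the continuous case and (F) the Filippov case. Sums over $j$ run from $1$ to $n-1$, and sums over $i$ from $1$ to $n-2$. We first study the {\em truncated system}, and restore the nonlinear terms in Appendix \ref{app:nonlinear}.

Let $d=\frac{\partial F_L}{\partial\mu}(0;0)$. In case (C) the truncated system is $\dot x=A_Jx+d\mu$, with $J=L$ for $x_1\le0$ and $J=R$ for $x_1\ge0$. In case (F) it is
\[
\dot x=A_Lx+d\mu+wf/|f_1|,\qquad x_1\le0,\quad w\ge0,\quad wx_1=0 .
\]
This is a linear system with reflection in a half-space. Its forward solutions are unique and depend continuously on initial data.

Let $Z(s)$ be the characteristic polynomial of $A_L$ divided by that of $A_R$ in case (C), or of $A_S$ in case (F). Then $Z(0)>0$, and we put $\nu=Z(0)\beta\mu$. In partial fractions,
\[
\text{(C)}\quad Z=1-\frac{k_0}{s+a_0}+\sum_j\frac{k_j}{s+a_j},\qquad\quad
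\text{(F)}\quad Z=s-k_0+\sum_j\frac{k_j}{s+a_j}.
\]
At $s=-a_j$, with $j\ge1$, the numerator and the derivative of the denominator both have sign $(-1)^{n-1-j}$, by \eqref{eq:interlace}. Thus $k_j>0$. In case (C), comparing traces gives
\begin{equation}
k_0-\sum_jk_j=2\lambda+a_0+a_{n-1}+\sum_i(a_i-\gamma_i)>2\lambda+a_0.
\label{eq:trace}
\end{equation}

\begin{lemma}
There are affine coordinates $X=(y_0,\ldots,y_{n-1})$ in which, with $z=-x_1$, the truncated system is $\dot y_j=u-a_jy_j$ for $1\le j\le n-1$, together with
\begin{align*}
\text{(C)}\quad&\dot y_0=u-a_0y_0,\quad z=\nu+k_0y_0-\textstyle\sum_jk_jy_j,\quad u=\max(z,0),\quad w=\max(-z,0),\\
\text{(F)}\quad&z=u=y_0,\quad \dot u=\nu+k_0u-\textstyle\sum_jk_jy_j+w,\quad u,w\ge0,\quad uw=0.
\end{align*}
\end{lemma}

\begin{proof}
In case (C), continuity gives $\dot x=A_Rx+d\mu+b\max(z,0)$ for some vector $b$. Translate the equilibrium of the right half-system to the origin and diagonalise $A_R$. Each residue of $Z$ is, up to sign, a component of $b$ times the corresponding coefficient in $z$. The residues are nonzero, so we can scale all components of $b$ to $1$.

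In case (F), write $x=uf/|f_1|+x'$ with $x_1'=0$. The block of $A_L$ acting on $x'$ is $A_S$. Diagonalise it, translate $x'$ to remove its constant term, and scale in the same way.

In both cases the constant term is $\nu$, because the left equilibrium has $z=\beta\mu$.
\end{proof}

In case (C) let $b=(1,\ldots,1)$ and $B(X,X)=k_0y_0^2-\sum_jk_jy_j^2$. In case (F) let $b=(1,0,\ldots,0)$ and $B(X,X)=y_0^2-\sum_jk_jy_j^2$. Then $B$ is a Lorentzian symmetric bilinear form, and
\[
\dot X=AX+b(\nu+w),
\]
where $A$ is similar to $A_L$ and is self-adjoint for $B$. In case (C) we now write $A_R=-{\rm diag}(a_0,\ldots,a_{n-1})$. This matrix is also self-adjoint, and $A=A_R+b\,B(b,\cdot)$.

The function $B(b,(s-A)^{-1}b)$ equals $1/Z(s)-1$ in case (C) and $1/Z(s)$ in case (F). So the spectral projection $\Pi_\sigma$ for an eigenvalue $\sigma$ of $A$ satisfies
\[
B(b,\Pi_\sigma b)=B(\Pi_\sigma b,\Pi_\sigma b)=1/Z'(\sigma).
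\]
On $(-a_i,-a_{i+1})$ the function $Z$ falls from $+\infty$ to $-\infty$ with one simple zero. Hence $Z'(-\gamma_i)<0$, and $B$ is negative on each real eigenvector of $A$.

Put $\kappa=\lambda+\ri\omega$, $X^*=-A^{-1}b\nu$ and $z^*=\nu/Z(0)$. We use the modal coordinates
\[
\zeta=2B\big(b,\Pi_\kappa(X-X^*)\big),\qquad c_i=-B\big(b,\Pi_{-\gamma_i}(X-X^*)\big),
\]
which satisfy
\begin{equation}
z=z^*+{\rm Re}\,\zeta-\sum_ic_i,\qquad
\dot\zeta=\kappa\zeta+\frac{2w}{Z'(\kappa)},\qquad
\dot c_i=-\gamma_ic_i+\frac{w}{|Z'(-\gamma_i)|}.
\label{eq:modes}
\end{equation}
Since $u,w\ge0$, the region
\[
\Omega=\{\text{all }y_l\ge0,\ \text{all }c_i\ge0\}
\]
is forward invariant. It contains every solution that is bounded on $\mathbb{R}$.

Finally, let $g=|\kappa|^2z^*-\sum_i|\kappa+\gamma_i|^2c_i$. While $w=0$,
\begin{equation}
\ddot z-2\lambda\dot z+|\kappa|^2z=g,
\label{eq:planar}
\end{equation}
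and in $\Omega$ the function $g$ is then nondecreasing. As $|\kappa+\gamma_i|>|\kappa|$, we also have
\begin{equation}
z-{\rm Re}\,\zeta\ge g/|\kappa|^2\qquad\text{in }\Omega.
\label{eq:mean}
\end{equation}

\section{A global Poincar\'e map}
\label{app:map}

At $z=0$, the linear system with $w=0$ gives
\begin{equation}
\text{(C)}\quad\dot z=a_0\nu-\sum_j(a_0-a_j)k_jy_j,\qquad\quad
\text{(F)}\quad\dot z=\nu-\sum_jk_jy_j.
\label{eq:zdot}
\end{equation}

\begin{lemma}
\label{le:neg}
If $\nu\le0$, the only solution bounded on $\mathbb{R}$ is $X=0$.
\end{lemma}

\begin{proof}
Suppose $z(t_0)>0$. If $z>0$ on $(-\infty,t_0]$, boundedness forces $c_i=0$ there. Then $z=z^*+{\rm Re}\,\zeta$ takes a value at most $z^*\le0$, which is impossible. So at some time $z=0$ and $z$ becomes positive. By \eqref{eq:zdot} this requires $\nu=0$ and $X=0$, which is an equilibrium. This contradiction gives $u\equiv0$, and hence $X\equiv0$.
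\end{proof}

From now on $\nu>0$. Call a point of $\Omega$ an {\em entry state} if $z=0$ and the value \eqref{eq:zdot} is nonnegative in case (C), or zero in case (F). By \eqref{eq:zdot} the entry states form a compact set. An orbit in $\Omega$ with $w>0$ has $u=0$, so the $y_l$ decay and it reaches an entry state in finite time.

\begin{lemma}
\label{le:entry}
There exists $g_0>0$ such that $g\ge2g_0$ at every entry state. At such a state ${\rm Re}\,\zeta\le-2g_0/|\kappa|^2$, and its forward orbit has $z>0$ for $0<t\le\frac\pi\omega$.
\end{lemma}

\begin{proof}
In case (F), $g=\ddot z=\sum_ja_jk_jy_j\ge a_{n-1}\nu$. In case (C),
\[
\dot z=\sum_ja_jk_jy_j-a_0k_0y_0,\qquad
\ddot z=\Big(k_0-\sum_jk_j\Big)\dot z+a_0^2k_0y_0-\sum_ja_j^2k_jy_j.
\]
Using \eqref{eq:trace} and $\sum_jk_jy_j=\nu+k_0y_0\ge\nu$,
\[
g=\ddot z-2\lambda\dot z\ge\sum_ja_j(a_0-a_j)k_jy_j\ge a_{n-1}(a_0-a_1)\nu.
\]
The bound on ${\rm Re}\,\zeta$ follows from \eqref{eq:mean}. The last claim follows from \eqref{eq:planar} by variation of constants, because $g$ stays positive and $\re^{\lambda t}\sin\omega t>0$ on $(0,\frac\pi\omega)$.
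\end{proof}

Let $R_0=g_0/|\kappa|^2$. Choose $R_1$ larger than $R_0$, than $z^*\re^{\pi\lambda/2\omega}$, and than $\re^{\pi\lambda/\omega}|\zeta|$ at every entry state. Define
\[
\cK=\{X\in\Omega:\ g\ge g_0,\ \zeta=-\ri R,\ R_0\le R\le R_1\}.
\]
This is a compact convex subset of the hyperplane ${\rm Re}\,\zeta=0$. We take $g_0$ small enough that $\cK$ contains the point with $c_i=0$ and $R=R_0$. By \eqref{eq:mean}, $\cK$ lies in the section
\[
\Sigma=\{{\rm Re}\,\zeta=0,\ {\rm Im}\,\zeta<0,\ z>R_0/2\}.
\]

\begin{lemma}
\label{le:map}
The first return map $\cP$ to $\Sigma$ maps $\cK$ continuously into itself. Its fixed points correspond bijectively to the principal periodic orbits, and they lie in the relative interior of $\cK$.
\end{lemma}

\begin{proof}
Start in $\cK$, where $\arg\zeta=-\frac\pi2$. While $w=0$ the argument of $\zeta$ increases at rate $\omega$, and $|\zeta|$ and $g$ do not decrease. By \eqref{eq:mean}, $z>0$ until $\arg\zeta$ passes $\frac\pi2$. There are then two possibilities.

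First, $w$ may remain zero until $\arg\zeta=\frac{3\pi}2$. At $\arg\zeta=\pi$ the inequality $z\ge0$ gives $|\zeta|\le z^*$. So the orbit returns to $\cK$, with a larger value of $R$. A tangential contact with $z=0$ falls under this case: it occurs at an entry state, after which $z>0$ for the rest of the turn.

Second, the orbit may reach $z=0$ with $\dot z<0$ while $\frac\pi2<\arg\zeta<\frac{3\pi}2$. Then $w>0$ until it reaches an entry state. By Lemma \ref{le:entry} it returns to $\Sigma$ within a further time less than $\frac\pi\omega$, with $g\ge2g_0$ and $2R_0\le R<R_1$.

In both cases the orbit crosses $\Sigma$ transversally and does not meet its closure earlier. Hence $\cP$ is continuous.

A fixed point must be of the second kind. Its arc in $z>0$ starts and ends with ${\rm Re}\,\zeta<0$ and crosses $\Sigma$ once, so it lasts between $\frac\pi\omega$ and $\frac{3\pi}\omega$. Thus the orbit is principal. On it $u$ and $w$ are not identically zero, so all $y_l$ and $c_i$ are positive and the fixed point is interior.

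Conversely, any periodic orbit lies in $\Omega$. It has $w>0$ somewhere, because $A$ is hyperbolic. So it passes through an entry state and meets $\cK$. An arc with $w=0$ that runs from an entry state to $z=0$ and crosses $\Sigma$ exactly $N$ times lasts between $\frac{(2N-1)\pi}\omega$ and $\frac{(2N+1)\pi}\omega$. A principal orbit therefore crosses $\Sigma$ once.
\end{proof}

\section{The index of a principal cycle}
\label{app:index}

Consider a principal cycle. Let $T_L$ be the time it spends in $z>0$, let $T_R$ be the remaining time, and put $E=\re^{AT_L}$. The labels `in' and `out' refer to the start and the end of the arc in $z>0$. Near the corresponding fixed point, $\cP$ is a composition of smooth maps.

\begin{lemma}
\label{le:hyper}
The quadratic form $B(h,(E-I)h)$ is nonnegative on some hyperplane of $\mathbb{R}^n$.
\end{lemma}

\begin{proof}
The eigenspaces of $A$ are $B$-orthogonal. On each real eigenvector the form is positive, since $B<0$ there and $\re^{-\gamma_iT_L}<1$. On the plane of the complex pair it is the real part of a multiple of $\zeta^2$, so it vanishes on a line. Take the span of this line and the real eigenvectors.
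\end{proof}

\begin{lemma}
\label{le:index}
At every fixed point, $\det(I-\rD\cP)>0$.
\end{lemma}

\begin{proof}[Proof in case (F)]
We describe perturbations at the start of the arc by $h=(h_1,\ldots,h_{n-1})$, with zero $u$-component, and put $\langle h,h\rangle=\sum_jk_jh_j^2$. The vector field is continuous where sliding ends, and landing removes the $u$-component of a perturbation. So the monodromy matrix is $M=SP$, where $S={\rm diag}(\re^{-a_jT_R})$ and $P$ is the lower right block of $E$. We have
\[
\langle h,Ph\rangle=-B\big((0,h),E(0,h)\big),
\]
and $P$ is symmetric for $\langle\cdot,\cdot\rangle$. The eigenvalues of $M$ are therefore real. They are the critical values of $\langle h,Ph\rangle/\langle h,S^{-1}h\rangle$. For $h\ne0$,
\[
\langle h,(S^{-1}-P)h\rangle>\langle h,(I-P)h\rangle=B\big((0,h),(E-I)(0,h)\big).
\]
By Lemma \ref{le:hyper}, $S^{-1}-P$ is positive definite on a subspace of codimension at most one. It annihilates the velocity of the cycle. Hence $1$ is a simple eigenvalue of $M$ and all the others are less than $1$. These others, together with $0$, are the eigenvalues of $\rD\cP$.
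\end{proof}

\begin{proof}[Proof in case (C)]
Let $S=\re^{A_RT_R}$. The vector field is continuous, so the monodromy matrix is $M=SE$. Consider the symmetric forms
\[
G_\rho(h,h')=B\big(h,(E-\rho S^{-1})h'\big).
\]
Let $v^{\rm in}$ and $v^{\rm out}$ be the velocities $\dot X$ at the two ends of the arc. Then $Ev^{\rm in}=v^{\rm out}=S^{-1}v^{\rm in}$, so $v^{\rm in}$ lies in the kernel of $G_1$. Let $s^{\rm in}=B(b,v^{\rm in})\ge0$ and $s^{\rm out}=B(b,v^{\rm out})<0$ be the corresponding values of $\dot z$. In fact $s^{\rm in}>0$. Otherwise $\ddot z=g>0$ there, and the orbit could not have arrived from $z<0$.

{\em Step 1: $G_1$ is positive definite on a subspace of codimension at most two.}
If $h_0=0$ and $h\ne0$ then $-B(h,S^{-1}h)>-B(h,h)$, so $G_1(h,h)>B(h,(E-I)h)$. Now apply Lemma \ref{le:hyper}.

{\em Step 2: $G_1$ has a negative direction.}
Let $h=Av^{\rm in}$. Using $A=A_R+bB(b,\cdot)$,
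\[
Eh=A_Rv^{\rm out}+s^{\rm out}b,\qquad S^{-1}h=A_Rv^{\rm out}+s^{\rm in}S^{-1}b.
\]
Therefore
\[
G_1(h,h)=s^{\rm out}B(b,Av^{\rm in})-s^{\rm in}B(b,A_Rv^{\rm out})-(s^{\rm in})^2B(b,S^{-1}b).
\]
We claim that the three values of $B$ here are positive. The first is $\ddot z=g+2\lambda s^{\rm in}$. The second is $a_0^2k_0y_0-\sum_ja_j^2k_jy_j$ at the end of the arc, where $s^{\rm out}<0$ says that $a_0k_0y_0>\sum_ja_jk_jy_j$. The third is $k_0\re^{a_0T_R}-\sum_jk_j\re^{a_jT_R}$, which is positive by \eqref{eq:trace}. Hence $G_1(h,h)<0$.

It follows that $G_1$ has one negative, one zero, and $n-2$ positive eigenvalues.

{\em Step 3: $B(v^{\rm in},v^{\rm out})<0$.}
Let $\Delta=X^{\rm out}-X^{\rm in}\ne0$. For $0\le l\le n-1$ we have $y_l^{\rm in}=\re^{-a_lT_R}y_l^{\rm out}$, and $v_l=-a_ly_l$ at both points. So
\[
B(v^{\rm in},v^{\rm out})=k_0\psi(a_0)\Delta_0^2-\sum_jk_j\psi(a_j)\Delta_j^2,\qquad
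\psi(a)=\Big(\frac{a}{2\sinh(aT_R/2)}\Big)^2.
\]
Both points lie on $z=0$, so $k_0\Delta_0=\sum_jk_j\Delta_j$. The Cauchy--Schwarz inequality and \eqref{eq:trace} give $k_0\Delta_0^2<\sum_jk_j\Delta_j^2$. Since $\psi$ is decreasing and $a_0>a_j$, the claim follows.

By Step 3, $\frac{d}{d\rho}G_\rho(v^{\rm in},v^{\rm in})=-B(v^{\rm in},v^{\rm out})>0$. With Steps 1 and 2, this shows that $\det G_\rho$ has a simple zero at $\rho=1$, with negative derivative. The determinant of $B$ has sign $(-1)^{n-1}$, so $\det G_\rho$ is a negative constant multiple of $\det(\rho I-M)$. The derivative of $\det(\rho I-M)$ at $\rho=1$ is thus positive, and it equals $\det(I-\rD\cP)$.
\end{proof}

For a continuous self-map of a compact convex set whose fixed points are interior and nondegenerate, the signs of $\det(I-\rD\cP)$ sum to $1$ \cite{GrDu03}. Lemmas \ref{le:map} and \ref{le:index} therefore give the following.

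\begin{lemma}
\label{le:unique}
For $\nu>0$ the truncated system has exactly one principal periodic orbit.
\end{lemma}

\section{Stability in the Filippov case}
\label{app:stab}

We keep the notation of the proof of Lemma \ref{le:index} in case (F). For an eigenvalue $\sigma$, the eigenvector $(1,\frac1{\sigma+a_1},\ldots,\frac1{\sigma+a_{n-1}})$ of $A$ has $B$-square $Z'(\sigma)$. Put
\[
W_h(s)=\sum_j\frac{k_jh_j}{s+a_j},\qquad \Gamma=\frac{\re^{\kappa T_L}}{Z'(\kappa)}.
\]
The spectral decomposition of $E$ gives
\begin{equation}
\langle h,Ph\rangle=\sum_i\frac{\re^{-\gamma_iT_L}}{|Z'(-\gamma_i)|}W_h(-\gamma_i)^2+N(h),\qquad
N(h)=-2\,{\rm Re}\big(\Gamma W_h(\kappa)^2\big).
\label{eq:P}
\end{equation}
The sum is nonnegative, and $N$ has at most one positive and one negative direction. Hence $M$ has at most one negative eigenvalue.

\begin{lemma}
\label{le:angles}
Let $q_j>0$ and $\alpha_j\in(0,\frac\pi2)$, with $\max\tan\alpha_j\le(3+2\sqrt2)\min\tan\alpha_j$. Let $\bar\alpha=\arg\sum_jq_j\re^{\ri\alpha_j}\sin\alpha_j$. Then $\sum_jq_j\sin(2\alpha_j-\bar\alpha)>0$.
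\end{lemma}

\begin{proof}
Let $p_1$, $p_2$, $p_3$ be the sums of $q_j\sin^2\alpha_j$, $q_j\sin\alpha_j\cos\alpha_j$ and $q_j\cos^2\alpha_j$. Then $\bar\alpha=\arg(p_2+\ri p_1)$, so the sum in the lemma is a positive multiple of $2p_2^2-p_1p_3+p_1^2$. If all $\tan\alpha_j$ lie in $[t_-,t_+]$, then $p_1+t_-t_+p_3\le(t_-+t_+)p_2$. This gives Cassels' inequality
\[
p_1p_3\le\frac{(t_-+t_+)^2}{4t_-t_+}\,p_2^2 .
\]
The constant here is at most $2$ when $t_+/t_-\le3+2\sqrt2$.
\end{proof}

\begin{lemma}
\label{le:stable}
If $a_1\le(3+2\sqrt2)a_{n-1}$, every eigenvalue of $M$ exceeds $-1$.
\end{lemma}

\begin{proof}
Consider the eigenvalues of $N$ relative to $\langle h,S^{-1}h\rangle$. At most one is positive and at most one is negative. By \eqref{eq:P}, the largest is at most the largest eigenvalue of $M$, which is $1$, and the smallest is a lower bound for the eigenvalues of $M$. So it suffices to show that their sum is positive. Write
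\[
\Gamma=-\ri|\Gamma|\re^{-\ri\chi},\qquad\theta=\arg\kappa,\qquad\theta_j=\arg(\kappa+a_j),\qquad
q_j=\frac{k_j\re^{-a_jT_R}}{|\kappa+a_j|^2}.
\]
Note that $0<\theta_j<\theta<\frac\pi2$. The sum of the eigenvalues is $2|\Gamma|\tau(\chi)$, where
\[
\tau(\chi)=\sum_jq_j\sin(\chi+2\theta_j).
\]

{\em Step 1: the phase at landing.}
Let $V=\sum_jk_ja_jy_j^{\rm in}/(\kappa+a_j)$ and $\vartheta=-\arg V$. The initial velocity of the arc is $(0,-a_1y_1^{\rm in},\ldots,-a_{n-1}y_{n-1}^{\rm in})$. So at landing $\dot\zeta=2\Gamma V$ and $\zeta=2\Gamma V/\kappa$. There ${\rm Re}\,\zeta<0$ by \eqref{eq:mean}, and ${\rm Re}\,\dot\zeta=\dot z-\sum_i\gamma_ic_i<0$. Thus $\sin(\chi+\vartheta)$ and $\sin(\chi+\vartheta+\theta)$ are both positive. Modulo $2\pi$,
\begin{equation}
-\vartheta<\chi<\pi-\theta-\vartheta.
\label{eq:chi}
\end{equation}

{\em Step 2: bounds on $\vartheta$.}
Let $T=T_L+T_R$. Let $\tilde g(t)$ be the value of $g$ at time $t$ before landing for $0<t<T_L$, and let $\tilde g=0$ on $(T_L,T)$. This function is nonnegative and nonincreasing. Now multiply \eqref{eq:planar} by $\re^{-a_jt}$, with $t$ measured backwards from landing, and integrate over the arc. We use that $u=\dot u=0$ at its start and $u=0$ at its end. By periodicity of $y_j$ we obtain
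\[
a_jy_j^{\rm out}=\frac{m(a_j)}{|\kappa+a_j|^2},\qquad
m(a)=\frac{a}{1-\re^{-aT}}\Big(|\dot u^{\rm out}|+\int_0^T\re^{-at}\tilde g(t)\,dt\Big).
\]
Hence $V=\sum_jq_jm(a_j)/(\kappa+a_j)$.

Clearly $m(a)/a$ is nonincreasing. Also $m$ is nondecreasing: its first term is increasing, and its second term is the mean of $\tilde g$ under a probability density proportional to $\re^{-at}$. Now $\cot\vartheta$ is the mean of $(\lambda+a_j)/\omega$ with weights $q_jm(a_j)/|\kappa+a_j|^2$. Chebyshev's sum inequality gives $\vartheta_2\le\vartheta\le\vartheta_1$, where
\[
\vartheta_1=-\arg\sum_j\frac{q_j}{\kappa+a_j},\qquad\vartheta_2=-\arg\sum_j\frac{q_ja_j}{\kappa+a_j}.
\]
By \eqref{eq:chi}, $\chi$ lies in $[-\vartheta_1,\pi-\theta-\vartheta_2]$. This interval is shorter than $\pi$, and $\tau$ is a sinusoid. So it suffices to show that $\tau>0$ at both endpoints.

{\em Step 3: the endpoints.}
Since $1/|\kappa+a_j|=\sin\theta_j/\omega$, the inequality $\tau(-\vartheta_1)>0$ is Lemma \ref{le:angles} with $\alpha_j=\theta_j$. For the other endpoint take $\alpha_j=\theta-\theta_j$. The sine rule gives $a_j/|\kappa+a_j|=\sin\alpha_j/\sin\theta$, so $\bar\alpha=\theta-\vartheta_2$ and
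\[
\tau(\pi-\theta-\vartheta_2)=\sum_jq_j\sin(2\alpha_j-\bar\alpha).
\]
In the two cases $\tan\alpha_j$ equals $\omega/(\lambda+a_j)$ and $a_j\omega/(|\kappa|^2+a_j\lambda)$, respectively. Each varies with $j$ by a factor of at most $a_1/a_{n-1}$, so the lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
We take $F_L$ affine and $F_R$ constant. The Filippov system then has the same orbits as its truncation, because the two sliding vector fields differ by a positive factor. By scaling we may fix $\nu=1$.

First let $n=3$. Fix $a_1=ra_2$, $\gamma=\gamma_1$ and $\omega$, and let $\lambda$ vary near $0$. The following construction is near a boundary Hopf bifurcation, as studied in \cite{Si26b}. At $\lambda=0$ there is an orbit $u=z^*(1-\cos\omega t)$ of period $T_0=\frac{2\pi}\omega$, which touches $u=0$ at an entry state $X_0$. Given a sliding time $\varepsilon$, we seek $\lambda$, $T_L$, and a point $X=(0,y_1,y_2)$ on the line $k_1y_1+k_2y_2=1$ with
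\[
\re^{AT_L}(X-X^*)=(0,\re^{a_1\varepsilon}y_1,\re^{a_2\varepsilon}y_2)-X^*.
\]
At $\varepsilon=0$ a solution is $(\lambda,T_L,X)=(0,T_0,X_0)$. We differentiate the difference of the two sides there.

The derivative along the line is a nonzero multiple of the real eigenvector, since $W_h(-\gamma)\ne0$ when $h\ne0$ and $k_1h_1+k_2h_2=0$. Modulo this eigenvector, the derivatives in $T_L$ and $\lambda$ are $A(X_0-X^*)$ and $T_0(X_0-X^*)$. These three vectors are independent, so the implicit function theorem gives a solution for small $\varepsilon>0$. It has $\dot u=0$ at the start of the arc, $\dot u<0$ at the end, and $\ddot u>0$ near both. So $u>0$ in between, and we have a principal cycle.

The residues of $1/Z$ sum to $1$. Thus $2\,{\rm Re}(1/Z'(\kappa))=1+\eta$, where at $\lambda=0$
\[
\eta=-\frac1{Z'(-\gamma)}=\frac{(a_1-\gamma)(\gamma-a_2)}{\gamma^2+\omega^2}.
\]
During sliding $\zeta$ is close to $-z^*$, so \eqref{eq:modes} gives $\frac{d}{dt}|\zeta|<\lambda|\zeta|$ there. Periodicity then forces $\lambda>0$, so the hypotheses of Theorem \ref{th:fil} hold.

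As $\varepsilon\to0$ we have $S\to I$ and $E\to I-(1-\re^{-\gamma T_0})\Pi_{-\gamma}$. The lower right block of $\Pi_{-\gamma}$ has trace $1+\eta$. So the further multiplier tends to
\[
1-(1+\eta)(1-\re^{-2\pi\gamma/\omega}).
\]
Choose $\gamma=2a_1a_2/(a_1+a_2)$. As $\omega\to0$ this expression tends to $-(r-1)^2/(4r)$, which is less than $-1$ precisely when $r>3+2\sqrt2$.

For $n>3$, insert $n-3$ further pairs $\gamma'>a'$ between $a_1$ and $\gamma$, with $\gamma'-a'$ small. The corresponding $k_j$ are then small, and the new variables are almost passive. The principal cycle and its unstable multiplier persist.

Finally, the fixed point of $\cP$ has index $-1$ as a fixed point of $\cP^2$, since one multiplier is less than $-1$ and the others lie in $[0,1)$. So $\cP^2$ has another fixed point in $\cK$. By Lemma \ref{le:unique} its orbit is not principal.
\end{proof}

\section{Nonlinear terms}
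\label{app:nonlinear}

\begin{proof}[Proof of Theorems \ref{th:cont} and \ref{th:fil}]
By the implicit function theorem there are two candidate stationary solutions, which agree to first order with those of the truncated system. The left equilibrium has $z=\beta\mu+O(\mu^2)$. The other has $z=\nu+O(\mu^2)$ in case (C), and $w=-\nu+O(\mu^2)$ in case (F). This proves part 1.

{\em Existence.}
For $\mu>0$ use the variable $x/\mu$. The scaled vector fields are $C^1$ in this variable and in $\mu$, and at $\mu=0$ they give the truncated system with $\nu=Z(0)\beta$. In case (F) this applies to the left and the sliding vector fields.

Take the return map to $x_1=0$ in case (C), or to the surface of folds in case (F). It is $C^1$ near the principal cycle of Lemma \ref{le:unique}. Indeed, all crossings are transversal, and in case (F) the inequality $g>0$ shows that the fold is visible and is reached transversally by sliding orbits. By Lemma \ref{le:index} the fixed point continues to small $\mu>0$ and is locally unique.

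This gives the cycle and its scaling laws. Its multipliers converge to those of the truncated system. The statements about them follow from Lemma \ref{le:index}, equation \eqref{eq:P}, and Lemma \ref{le:stable}.

{\em Compactness.}
Consider a sequence of periodic orbits with $\mu\to0$ and $\sup|x|\to0$, and divide each by $\delta=\max(|\mu|,\sup|x|)$. In case (F) these orbits lie in $x_1\le0$ and satisfy $\dot x=(1-s)F_L+sF_R$, where $s=O(\delta)$ and $s=0$ off the switching manifold.

In both cases the scaled orbits are uniformly bounded and uniformly Lipschitz. After arbitrary time shifts, a subsequence converges locally uniformly to a solution of the truncated system that is bounded on $\mathbb{R}$ and has parameter $\lim\mu/\delta$. In case (F), $w$ is obtained as a weak-$*$ limit.

If $\mu/\delta\to0$, we shift time so that $|x(0)|=\delta$ and contradict Lemma \ref{le:neg}. Hence $\delta=O(|\mu|)$, and in particular there are no small periodic orbits at $\mu=0$. For $\mu<0$, Lemma \ref{le:neg} shows that the scaled orbits converge uniformly to the stable stationary solution. This is a hyperbolic sink inside $x_1>0$, or inside the sliding region. It therefore has a neighbourhood, uniform in $\mu$, that contains no periodic orbit. So there are no small periodic orbits for $\mu<0$.

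{\em Uniqueness.}
Now let the orbits be principal, with $\mu>0$. Their arcs in $x_1\ge0$ have bounded duration, since no solution of the truncated system with $\nu>0$ keeps $u=0$ for all forward time. So along a subsequence both durations converge.

The limit solution meets $z=0$, so it is not the equilibrium and is a periodic orbit. It has $w=0$ on one interval, of length at most $\frac{3\pi}\omega$, and $u=0$ on the rest of the period. By the proof of Lemma \ref{le:map} it crosses $\Sigma$ once, so it is the cycle of Lemma \ref{le:unique}. Hence, for small $\mu$, every principal orbit yields a fixed point of the return map near the one continued above. By local uniqueness the two coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DiBu08} M.~di Bernardo, C.J.~Budd, A.R.~Champneys and P.~Kowalczyk, {\em Piecewise-smooth Dynamical Systems}, Springer (2008).

\bibitem{Si19} D.J.W.~Simpson, Twenty Hopf-like bifurcations in piecewise-smooth dynamical systems, arXiv:1905.01329 (2019).

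\bibitem{LuCh91} R.~Lum and L.O.~Chua, Global properties of continuous piecewise linear vector fields. Part I, Int.~J.~Circuit Theory Appl.~{\bf 19}, 251 (1991).

\bibitem{FrPo98} E.~Freire, E.~Ponce, F.~Rodrigo and F.~Torres, Bifurcation sets of continuous piecewise linear systems with two zones, Int.~J.~Bifurcation Chaos {\bf 8}, 2073 (1998).

\bibitem{CaFe19} V.~Carmona, F.~Fern\'andez-S\'anchez and D.D.~Novaes, A new simple proof for Lum--Chua's conjecture, arXiv:1911.01372 (2019).

\bibitem{KuRi03} Yu.A.~Kuznetsov, S.~Rinaldi and A.~Gragnani, One-parameter bifurcations in planar Filippov systems, Int.~J.~Bifurcation Chaos {\bf 13}, 2157 (2003).

\bibitem{XuYu26} Z.~Xu and J.~Yu, A sharp bound of crossing limit cycle for planar piecewise linear systems with a straight switching line, arXiv:2610.39490 (2026).

\bibitem{CaFr06} V.~Carmona, E.~Freire, E.~Ponce and F.~Torres, The continuous matching of two stable linear systems can be unstable, Discrete Contin.~Dyn.~Syst.~{\bf 16}, 689 (2006).

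\bibitem{Si16} D.J.W.~Simpson, The instantaneous local transition of a stable equilibrium to a chaotic attractor in piecewise-smooth systems of differential equations, Phys.~Lett.~A {\bf 380}, 3067 (2016).

\bibitem{Gl18} P.A.~Glendinning, Shilnikov chaos, Filippov sliding and boundary equilibrium bifurcations, Eur.~J.~Appl.~Math.~{\bf 29}, 757 (2018).

\bibitem{Si26a} D.J.W.~Simpson, The stability of boundary equilibria of three-dimensional Filippov systems, arXiv:2602.08536 (2026).

\bibitem{CaFr05} V.~Carmona, E.~Freire, E.~Ponce, J.~Ros and F.~Torres, Limit cycle bifurcation in 3D continuous piecewise linear systems with two zones, Int.~J.~Bifurcation Chaos {\bf 15}, 3153 (2005).

\bibitem{Si26b} D.J.W.~Simpson, Boundary Hopf bifurcations in three-dimensional Filippov systems, arXiv:2604.06570 (2026).

\bibitem{TaCh23} H.~Tang and A.R.~Champneys, Bifurcation of limit cycles from boundary equilibria in impacting hybrid systems, SIAM J.~Appl.~Dyn.~Syst.~{\bf 22} (2023).

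\bibitem{Ha77} S.P.~Hastings, On the uniqueness and global asymptotic stability of periodic solutions for a third order system, Rocky Mountain J.~Math.~{\bf 7}, 513 (1977).

\bibitem{GlPa78} L.~Glass and J.S.~Pasternack, Stable oscillations in mathematical models of biological control systems, J.~Math.~Biol.~{\bf 6}, 207 (1978).

\bibitem{FaGo06} E.~Farcot and J.-L.~Gouz\'e, Periodic solutions of piecewise affine gene network models: the case of a negative feedback loop, arXiv:q-bio/0611028 (2006).

\bibitem{BrMo64} R.K.~Brayton and J.K.~Moser, A theory of nonlinear networks. I, Quart.~Appl.~Math.~{\bf 22}, 1 (1964).

\bibitem{Wi72} J.C.~Willems, Dissipative dynamical systems. Part II, Arch.~Rational Mech.~Anal.~{\bf 45}, 352 (1972).

\bibitem{HaTy77} S.~Hastings, J.~Tyson and D.~Webster, Existence of periodic solutions for negative feedback cellular control systems, J.~Differential Equations {\bf 25}, 39 (1977).

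\bibitem{Ke76} R.B.~Kellogg, Uniqueness in the Schauder fixed point theorem, Proc.~Amer.~Math.~Soc.~{\bf 60}, 207 (1976).

\bibitem{Mc70} H.P.~McKean, Nagumo's equation, Adv.~Math.~{\bf 4}, 209 (1970).

\bibitem{Fi88} A.F.~Filippov, {\em Differential Equations with Discontinuous Righthand Sides}, Kluwer (1988).

\bibitem{GrDu03} A.~Granas and J.~Dugundji, {\em Fixed Point Theory}, Springer (2003).

\end{thebibliography}

\end{document}
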